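\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\M}{\overline{M}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Sm}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Semiample divisors on $\M_{0,n}$ from random placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

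\begin{abstract}
Fedorchuk attached semiample divisors on $\M_{0,n}$ to every balanced cyclic quadratic form.
Under an extra hypothesis on the form, he subtracted a boundary divisor from them and obtained nef divisors whose semiampleness he left open.
We prove that these divisors are semiample over $\spec\ZZ$, without the extra hypothesis and for all finite abelian groups.
This gives infinite families of extremal contractions of $\M_{0,n}/\Sm_n$.
We also show that every symmetric F-nef divisor on $\M_{0,n}$ is stratally effective boundary for even $n\leq 92$, and that this fails for $n=4095$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A divisor on the moduli space $\M_{0,n}$ of stable pointed rational curves is \emph{F-nef} if it has non-negative degree on every one-dimensional boundary stratum. Semiample divisors are nef, and nef divisors are F-nef. The F-conjecture \cite{GKM} predicted that F-nef divisors are nef, and Alexeev has recently disproved it in every characteristic \cite{Ale0,Alep}. One therefore wants criteria that single out F-nef divisors which do define morphisms.

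This paper strengthens the criteria of Fedorchuk \cite{Fed14}. They concern the divisors
\begin{equation}\label{E:divisor}
\DD(G,f;\vec d)=\sum_{i=1}^n f(d_i)\psi_i-\sum_{I,J}f\bigl(d(I)\bigr)\Delta_{I,J}.
\end{equation}
Here $G$ is a finite abelian group, $f\colon G\to\QQ$ is \emph{symmetric} (that is, $f(-a)=f(a)$), the entries of $\vec d\in G^n$ add up to $0$, and $d(I)=\sum_{i\in I}d_i$. A divisor is \emph{boundary semiample} if every point of $\M_{0,n}$ is avoided by some effective $\QQ$-combination of boundary divisors in its class. Such a divisor is semiample over $\spec\ZZ$.

\subsection{Earlier work}
Let $G=\ZZ_m$ and $f(0)=0$. Fedorchuk associates to $f$ a cyclic quadratic form $Q_f$, and proves that all the divisors \eqref{E:divisor} are boundary semiample if $Q_f$ is \emph{balanced} \cite[\S5]{Fed14}. He then raises the value $f(0)$ to
\[
m(f)=\tfrac12\min_{a,b\neq0}\bigl(2f(a)+2f(b)-f(a+b)-f(a-b)\bigr).
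\]
This subtracts a multiple of the sum of the $\Delta_{I,J}$ with $d(I)=0$. He proves that the resulting divisors are nef, and base point free away from those $\Delta_{I,J}$, under an additional hypothesis:
\begin{itemize}
\item[($\dagger$)] $Q_f\geq m(f)$ on all non-zero integer vectors with coordinate sum $0$.
\end{itemize}
Their semiampleness is left open in \cite[\S7]{Fed14}. The main examples had been shown to be nef in \cite{Fed13}.

As an application, \cite{Fed14} shows that for $n\leq16$ every $\Sm_n$-symmetric F-nef divisor is \emph{stratally effective boundary}: its pullback under every attaching map $\M_{0,k}\to\M_{0,n}$ is an effective combination of boundary divisors. This property implies nefness in all characteristics. Moon and Swinarski showed by computer that symmetric F-nef divisors are semiample for $n\leq19$ \cite{MS}. Their nefness is known for $n\leq24$ in characteristic $0$ \cite{Gib}, for $n\leq35$ \cite{Fed20}, for $n\leq44$ \cite{FM}, and most recently for $n\leq80$ \cite{Fed26}. In the other direction, Fedorchuk and Mellit showed that stratal effectivity fails for some $n$ \cite[\S4]{FM}. Their $n$ is a multiple of a product of eleven distinct primes, so it exceeds $2\cdot10^{11}$.

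\subsection{Our results}
Let $G\neq0$ be a finite abelian group and $f\colon G\to\QQ$ a symmetric function. Let $f_0$ agree with $f$ away from $0$, with $f_0(0)=0$. Put
\begin{align*}
N(a,b)&=2f_0(a)+2f_0(b)-f_0(a+b)-f_0(a-b),\\
\mu(f)&=\min\Bigl(\bigl\{\tfrac12N(a,b)\bigm| a,b\neq0\bigr\}\cup\bigl\{\tfrac13N(a,a)\bigm| a\neq 0,\ 2a=0\bigr\}\Bigr).
\end{align*}
Definition \ref{D:balanced} extends balancedness from $\ZZ_m$ to $G$.

\begin{theorem}\label{T:main}
Suppose that $f_0$ is balanced and $0\leq f(0)\leq\mu(f)$. Then $\DD(G,f;\vec d)$ is boundary semiample on $\M_{0,n}$ for all $n\geq3$ and all $\vec d$.
\end{theorem}

The case $G=\ZZ_m$, $f(0)=0$ is the theorem of \cite[\S5]{Fed14}. The condition on elements of order two is forced by nefness, so Theorem \ref{T:main} also contains the nefness theorem of \cite[\S7]{Fed14}. It replaces ``nef'' there by ``semiample'' and removes ($\dagger$). Example \ref{E:B} gives forms for which ($\dagger$) fails, and Proposition \ref{P:extremal} gives extremal rays to which the theorem applies.

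The bound on $f(0)$ is optimal whenever the minimum defining $\mu(f)$ is attained with $a=b$. In general, nefness only forces $f(0)\leq2\mu(f)$, and we do not decide the remaining range.

The proof starts from two ideas of \cite{Fed14}: a cyclic ordering of the marked points gives a boundary expression for the divisor, and one can average over the planar embeddings of a tree. We add a random twist at the edges of weight zero, and we estimate the average by a variance. The variance estimate survives the gluing of trees, so only three local constructions are needed.

Our second result concerns the range of the application to symmetric divisors.

\begin{theorem}\label{T:range}\hfill
\begin{enumerate}
\item If $n\leq92$ is even, then every symmetric F-nef divisor on $\M_{0,n}$ is stratally effective boundary, hence nef in every characteristic.
\item For $k\geq4$, every F-nef divisor on $\M_{0,k}$ is the pullback of a symmetric F-nef divisor on $\M_{0,2^k-1}$ under an attaching map. In particular, the conclusion of {\rm(1)} fails for $n=4095$.
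\end{enumerate}
\end{theorem}

By \cite[Theorem 0.3]{GKM}, part (1) proves the F-conjecture for $\M_g$ with $g\leq92$ even, in characteristic different from $2$. The new cases are $82,84,\dots,92$. Our argument does not reach odd $n\geq81$, and (1) makes no claim about semiampleness.

\subsubsection*{Notation and conventions}
We write $[n]=\{1,\dots,n\}$. Divisors have rational coefficients. A subset of a set is \emph{non-trivial} if it is neither empty nor the whole set. All probability spaces are finite and all probabilities are rational.

\section{Preliminaries}

The material in this section is from \cite[\S\S2--4]{Fed14}.

\subsection{Divisors from symmetric functions}
The pullback of $\DD(G,f;\vec d)$ under the attaching map of a partition $[n]=I_1\sqcup\dots\sqcup I_k$ is $\DD\bigl(G,f;(d(I_1),\dots,d(I_k))\bigr)$. In particular, its degree on an F-curve whose four parts have weights $a,b,c,e$ is
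\[
F_f(a,b,c,e)=f(a)+f(b)+f(c)+f(e)-f(a+b)-f(a+c)-f(b+c).
\]
The function $f$ is \emph{F-nef} if $F_f\geq0$ on all quadruples with sum zero. For $a,b\neq0$,
\begin{equation}\label{E:necessary}
F_f(a,-a,b,-b)=N(a,b)-\nu f(0),
\end{equation}
where $\nu\in\{1,2,3\}$ is the number of zeros among $0,\ a+b,\ a-b$. The remarks on optimality after Theorem \ref{T:main} follow from this formula.

The \emph{standard function} on $\ZZ_m$ is $A_m(i)=i(m-i)$ for $0\leq i<m$. For $a,b,c,e\in\{1,\dots,m-1\}$ we have
\begin{equation}\label{E:standard}
F_{A_m}(a,b,c,e)=
\begin{cases}
0&\text{if }a+b+c+e\in\{m,3m\},\\
2m\min\{\|a\|,\|b\|,\|c\|,\|e\|\}&\text{if }a+b+c+e=2m,
\end{cases}
\end{equation}
where $\|a\|=\min(a,m-a)$. Every symmetric divisor on $\M_{0,n}$ is $\DD(\ZZ_n,f;(1,\dots,1))$ for some $f$ with $f(0)=0$. Adding a multiple of $A_n$ to $f$ does not change it.

\subsection{Weightings}
A \emph{weighting} on $[n]$ assigns a rational number $w(i\sim j)$ to each pair of distinct points. Its \emph{flow} across $S\subset[n]$ is $w(S)=\sum_{i\in S,\,j\notin S}w(i\sim j)$. Each edge of a trivalent tree $T$ with leaf set $[n]$ cuts $[n]$ into two parts, which we call \emph{$T$-sets}. Singletons are $T$-sets. The following is a consequence of Keel's relations.

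\begin{lemma}[{\cite[\S2.3 and \S4]{Fed14}}]\label{L:weighting}\hfill
\begin{enumerate}
\item $\DD(G,f;\vec d)$ is an effective combination of boundary divisors if and only if some weighting satisfies $w(S)\geq f(d(S))$ for all non-trivial $S$, with equality for singletons.
\item If for every trivalent tree $T$ there is such a weighting with equality for all $T$-sets, then $\DD(G,f;\vec d)$ is boundary semiample.
\end{enumerate}
\end{lemma}

\section{Balanced functions}

Let $V$ be the space of formal sums $z=\sum_{s\in G}z_s[s]$ with $z_s\in\QQ$ and $\sum z_s=0$. Define a quadratic form on $V$ by
\[
Q(z)=-\tfrac12\sum_{s,t\in G}z_sz_t\,f_0(s-t).
\]
It is invariant under translation by $G$. For integral $z$, put $\sigma(z)=\sum z_s\,s\in G$. The \emph{arrow} of length $a$ starting at $x$ is $e(x,a)=[x+a]-[x]$. Expanding gives
\begin{equation}\label{E:arrows}
Q\bigl(e(x,a)\bigr)=f_0(a),\qquad Q\bigl(e(x,a)-e(x+b,a)\bigr)=N(a,b).
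\end{equation}

\begin{definition}\label{D:balanced}
The function $f_0$ is \emph{balanced} if $Q(z)\geq f_0(\sigma(z))$ for all integral $z\in V$.
\end{definition}

For $G=\ZZ_m$, the integral elements of $V$ are the sums $z=\sum_ix_i\,e(i,1)$ with $x\in\ZZ^m$. Then $\sigma(z)=\sum x_i$, and
\[
Q(z)=\sum_{i,j}\tfrac12\bigl(f_0(i-j+1)+f_0(i-j-1)-2f_0(i-j)\bigr)x_ix_j
\]
is the form $Q_{f_0}(x)$ of \cite[\S5.2]{Fed14}. So Definition \ref{D:balanced} agrees with the one given there.

From now until the end of Section \ref{S:placements}, $f$ satisfies the hypotheses of Theorem \ref{T:main} and $\mu:=f(0)$. Thus
\begin{equation}\label{E:hyp}
N(a,b)\geq2\mu\quad(a,b\neq0),\qquad N(a,a)\geq3\mu\quad(a\neq0,\ 2a=0).
\end{equation}

\begin{lemma}\label{L:basic}
The form $Q$ is positive semi-definite, and $f_0(a)\geq\frac23\mu$ for all $a\neq0$.
\end{lemma}

\begin{proof}
If $z$ is integral, then $\sigma(|G|z)=0$, so $|G|^2Q(z)\geq0$. For the second claim, let $a$ minimize $f_0$ on $G\setminus\{0\}$. If $2a=0$, then $4f_0(a)=N(a,a)\geq3\mu$. Otherwise $3f_0(a)\geq4f_0(a)-f_0(2a)=N(a,a)\geq2\mu$.
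\end{proof}

For a random vector $Z\in V$, put $\Var Z=\EE\,Q(Z-\EE Z)=\EE\,Q(Z)-Q(\EE Z)$. Since $Q$ is positive semi-definite, the usual rules apply:
\begin{itemize}
\item[(V1)] $\EE\,Q(Z+Z')\geq\Var Z+\Var Z'$ if $Z$ and $Z'$ are independent.
\item[(V2)] $\Var Z$ is at least the expectation of any conditional variance of $Z$.
\item[(V3)] $\Var Z\geq\Prob(Z=0)\,\EE\,Q(Z)$.
\item[(V4)] If $Z$ is $e(x,a)$ or $e(x+b,a)$ with equal probabilities and $a,b\neq0$, then $\Var Z\geq\mu/2$.
\end{itemize}
Indeed, convexity of $Q$ gives $Q(\EE Z)\leq\Prob(Z\neq0)\,\EE\,Q(Z)$, which is (V3). In (V4), the variance is $\frac14N(a,b)$ by \eqref{E:arrows}.

\section{Random placements}\label{S:placements}

\subsection{Good placements}
Let $B$ be a finite set with weights $d_\beta\in G$ adding up to $0$. We call its elements \emph{branches}. For $x\in G^B$ and $U\subset B$, put
\[
z(U)=\sum_{\beta\in U}e(x_\beta,d_\beta).
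\]
We call $x$ a \emph{placement} if $z(B)=0$. In that case $Q(z(U))$ is the flow across $U$ of the weighting $w(\alpha\sim\beta)=-\langle z(\alpha),z(\beta)\rangle$, where $\langle\ ,\ \rangle$ is the bilinear form of $Q$. Since $\sigma(z(U))=d(U)$, balancedness gives
\begin{equation}\label{E:pointwise}
Q(z(U))\geq f_0(d(U)),\quad\text{with equality if $U$ is a singleton.}
\end{equation}

A cyclic ordering of $B$ defines a random placement: lay the arrows head to tail in that order, from a uniformly random starting point. Its weighting is the cyclic weighting of \cite{Fed14}.

All our random placements will have a law invariant under simultaneous translation of the $x_\beta$. For $\beta\in B$, we write $\Var_\beta(U)$ for the variance of $z(U)$ conditional on the value of $x_\beta$. It does not depend on that value. For $U\subset B\setminus\{\beta\}$, it is unchanged when $U$ is replaced by its complement in $B\setminus\{\beta\}$.

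\begin{definition}
A translation invariant random placement is \emph{good} if:
\begin{itemize}
\item[(P1)] $\EE\,Q(z(U))\geq\mu$ for every non-trivial $U\subset B$ with $d(U)=0$;
\item[(P2)] $\Var_\beta(U)\geq\mu/2$ for every $\beta\in B$ and every non-trivial subset $U$ of $B\setminus\{\beta\}$.
\end{itemize}
\end{definition}

Property (P1) is the one we need. Property (P2) allows us to carry it through an induction.

\subsection{Gluing}
Let $x^1,x^2$ be random placements of $B_1,B_2$, and let $\beta_i\in B_i$ be branches of opposite weights. Put $B_i'=B_i\setminus\{\beta_i\}$. Sample $x^1$, and then sample $x^2$ conditionally on $x^2_{\beta_2}=x^1_{\beta_1}+d_{\beta_1}$. By translation invariance, each $x^i$ keeps its original law. The arrows of $\beta_1$ and $\beta_2$ cancel, so we obtain a translation invariant random placement of $B=B_1'\sqcup B_2'$. For $U_1\subset B_1'$ we have
\begin{equation}\label{E:glue}
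z(U_1)=z^1(U_1),\qquad z(U_1\cup B_2')=z^1(U_1\cup\{\beta_1\}),
\end{equation}
and symmetrically for subsets of $B_2'$.

\begin{lemma}[Gluing Lemma]\label{L:glue}
If $x^1$ and $x^2$ are good, then so is the glued placement.
\end{lemma}

\begin{proof}
Write $U=U_1\sqcup U_2$ with $U_i\subset B_i'$.

For (P1), suppose first that some $U_i$ is a trivial subset of $B_i'$. Then \eqref{E:glue} reduces the claim to (P1) for the other placement. Otherwise, condition on $x^1_{\beta_1}$. The vectors $z^1(U_1)$ and $z^2(U_2)$ become independent, and (V1) and (P2) give
\[
\EE\,Q(z(U))\geq\Var_{\beta_1}(U_1)+\Var_{\beta_2}(U_2)\geq\mu.
\]

For (P2), we may assume $\beta\in B_1'$. If $U_2$ is trivial in $B_2'$, then \eqref{E:glue} reduces the claim to (P2) for $x^1$. Otherwise, condition on all of $x^1$. By (V2), $\Var_\beta(U)\geq\Var_{\beta_2}(U_2)\geq\mu/2$.
\end{proof}

\subsection{Three local constructions}
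In this subsection we assume $\mu>0$.

\begin{lemma}\label{L:three}
Three branches of non-zero weights have a good placement.
\end{lemma}

\begin{proof}
Choose one of the two cyclic orderings, with equal probabilities. Condition (P1) is vacuous. If $B=\{\alpha,\beta,\gamma\}$ and $x_\beta$ is given, then the two possible values of $x_\alpha$ differ by $d_\gamma\neq0$. So (P2) follows from (V4).
\end{proof}

The other two constructions concern a set $B=\{j^+,j^-\mid j\in[r]\}$, where $j^\pm$ has weight $\pm a_j\neq0$. We call $\{j^+,j^-\}$ the $j$-th \emph{couple}, and write $B_J$ for the union of the couples indexed by $J\subset[r]$.

Consider any cyclic ordering of the four branches of two couples $i,j$, and let $U$ consist of two of them with $d(U)=0$. If the two branches are adjacent, then $z(U)=0$. If they are opposite, then \eqref{E:arrows} gives
\begin{equation}\label{E:opposite}
Q(z(U))=N(a_i,a_j).
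\end{equation}

\begin{lemma}\label{L:four}
If $r=2$, there is a good placement with $\EE\,Q(z(B_{\{1\}}))=\mu$.
\end{lemma}

\begin{proof}
Put $N=N(a_1,a_2)$ and $t=\mu/N$. There are three partitions $\pi$ of $B$ into two pairs. Call $\pi$ \emph{null} if its pairs have weight zero. The partition $\pi_0$ into couples is null. Let $\nu$ be the number of null partitions. By \eqref{E:hyp}, we have $t\leq\frac12$, and $t\leq\frac13$ if $\nu=3$.

Give $\pi_0$ probability $p_{\pi_0}=t$. If $\nu=1$, divide the remaining probability equally between the other two partitions. If $\nu\geq2$, divide it equally among the other null partitions. In all cases,
\[
t\leq p_\pi\leq1-t\quad\text{for every null }\pi.
\]
Choose $\pi$ with these probabilities. Then choose, with equal probabilities, one of the two cyclic orderings in which both pairs of $\pi$ are opposite.

A non-trivial set $U$ of weight zero is a pair of some null $\pi$. By \eqref{E:opposite}, $\EE\,Q(z(U))=p_\pi N\geq\mu$, with equality for $\pi_0$. This proves (P1) and the stated equality.

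For (P2), passing to the complement lets us assume $U=\{\alpha\}$. Let $\pi=\{\alpha,\beta\mid\gamma,\delta\}$, and fix $x_\beta$. Suppose that $\pi$ is null. The vector $z(\{\alpha,\beta\})$ differs from $z(\alpha)$ by a constant, and vanishes with probability at least $1-p_\pi$. So (V3) gives
\[
\Var_\beta(U)\geq(1-p_\pi)p_\pi N\geq t(1-t)N\geq\mu/2.
\]
Suppose that $\pi$ is not null, and condition on the chosen partition. If it makes $\alpha$ adjacent to $\beta$, then the two values of $x_\alpha$ differ by $d_\alpha+d_\beta\neq0$. If it makes $\alpha$ opposite to $\beta$, then they differ by $d_\gamma-d_\delta$. The second case occurs only when $\nu=1$, that is, when $a_1\neq\pm a_2$. As $\gamma$ and $\delta$ lie in different couples, $d_\gamma\neq d_\delta$. In both cases (V4) applies, and (V2) finishes the proof.
\end{proof}

\begin{lemma}\label{L:cluster}
Let $r\geq3$, and let $C$ be a trivalent tree with leaf set $[r]$. There is a good placement with $\EE\,Q(z(B_J))=\mu$ for every $C$-set $J$.
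\end{lemma}

\begin{proof}
\emph{The construction.} Let $Y$ be a uniformly random subset of $[r]$ of even size. For non-trivial $J\subset[r]$ and distinct $i,j$, we have
\begin{equation}\label{E:parity}
\Prob(|Y\cap J|\text{ is odd})=\tfrac12,\qquad\Prob(i\in Y)=\tfrac12,\qquad\Prob(i,j\in Y)=\tfrac14.
\end{equation}
The last equality uses $r\geq3$. Consider the edges of $C$ that have an odd number of elements of $Y$ on each side. Every internal vertex meets zero or two of them. So they form disjoint paths, which match the elements of $Y$ in pairs. Retain each matched pair $\{i,j\}$ independently, with probability $2\mu/N(a_i,a_j)\leq1$.

We now split $B$ into \emph{cycles}. A retained pair $i<j$ gives the cycle $(i^+,j^+,i^-,j^-)$. Every other index $j$ gives the cycle $(j^+,j^-)$. Place each cycle head to tail, using independent uniformly random starting points.

A uniformly random translate of an element of $V$ has mean zero. Hence, for all $U$,
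\begin{equation}\label{E:sum}
\EE\,Q(z(U))=\EE\sum_{\text{cycles }K}Q(z(U\cap K)).
\end{equation}
All terms on the right are non-negative.

\emph{Unions of couples.} Let $U=B_J$ with $J$ non-trivial. By \eqref{E:opposite}, a matched pair with exactly one element in $J$ contributes $2\mu$ to \eqref{E:sum} in expectation. Nothing else contributes. There is such a pair whenever $|Y\cap J|$ is odd, so $\EE\,Q(z(U))\geq\mu$. If $J$ is a $C$-set, there is exactly one such pair when $|Y\cap J|$ is odd, and none otherwise. This gives the required equality.

\emph{Proof of {\rm(P1)}.} Say that a couple is \emph{split} if exactly one of its branches lies in $U$, and let $s$ be the number of split couples. We claim that
\begin{equation}\label{E:claim}
\EE\,Q(z(U))\geq\mu\quad\text{for every non-trivial $U$ with $s\neq1$.}
\end{equation}
The case $s=0$ has just been treated. Suppose that couple $j$ is split and that its cycle $K$ contains no other split couple. Then $U\cap K$ or $K\setminus U$ is a single branch of that couple. So $K$ contributes $f_0(a_j)\geq\frac23\mu$, by Lemma \ref{L:basic}. By \eqref{E:parity}, a given split couple is in this situation with probability at least $\frac34$ if $s=2$, and at least $\frac12$ in any case. So \eqref{E:sum} is at least $2\cdot\frac34\cdot\frac23\mu=\mu$ if $s=2$, and at least $3\cdot\frac12\cdot\frac23\mu=\mu$ if $s\geq3$. This proves \eqref{E:claim}. Since $s=1$ implies $d(U)\neq0$, (P1) follows.

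\emph{Proof of {\rm(P2)}.} Let $\beta$ lie in couple $i$. Passing to the complement in $B\setminus\{\beta\}$, we may assume that $U$ is disjoint from that couple. Let $K_0$ be the cycle containing $\beta$. Fix $x_\beta$, and put $Z=z(U\cap K_0)$. The other cycles are still translated uniformly and independently, so
\begin{equation}\label{E:var}
\Var_\beta(U)=\Var Z+\EE\sum_{K\neq K_0}Q(z(U\cap K)).
\end{equation}
We have $Z=0$ whenever $i\notin Y$, so (V3) gives $\Var Z\geq\frac12\EE\,Q(Z)$. Therefore $\Var_\beta(U)\geq\frac12\EE\,Q(z(U))$, and \eqref{E:claim} settles the case $s\neq1$. If $s=1$, the split couple lies outside $K_0$ with probability at least $\frac34$. The last term of \eqref{E:var} is then at least $\frac34\cdot\frac23\mu=\mu/2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Fix $\vec d$ and a trivalent tree $T$. We construct the weighting required by Lemma \ref{L:weighting}(2).

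If $\mu=0$, take the cyclic ordering of a planar embedding of $T$. For every $T$-set $S$, the vector $z(S)$ is a single arrow of length $d(S)$. So \eqref{E:arrows} and \eqref{E:pointwise} give the result, as in \cite{Fed14}. Assume from now on that $\mu>0$.

We may assume that all $d_i$ are non-zero. Indeed, a leaf of weight $0$ can be replaced by a vertex carrying two new leaves of weights $a$ and $-a$, with $a\neq0$. Given a suitable weighting for the larger tree, we merge the two new points and add their weights to each other point. This preserves the flow across every set that does not separate them.

Call an edge of $T$ a \emph{zero edge} if its $T$-sets have weight $0$. A vertex meets $0$, $1$ or $3$ zero edges. Cut $T$ at all the internal edges that are not zero edges. The branches of a resulting component are its leaves and its cut edges. Each branch is weighted by $d(S)$, where $S$ is the set of leaves of $T$ lying beyond it. These weights are non-zero, and each component is of one of two kinds:
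\begin{itemize}
\item a single vertex with three branches;
\item a trivalent tree $C$ of zero edges with $r\geq2$ ends, where each end carries two branches of opposite weights. (For $r=2$, the tree $C$ is one edge.)
\end{itemize}
Lemmas \ref{L:three}, \ref{L:four} and \ref{L:cluster} give a good placement for each component. Glue them along the cut edges, one edge at a time. By Lemma \ref{L:glue}, the result is a good placement of $[n]$. Let $w$ be the expectation of its weighting, so that $w(S)=\EE\,Q(z(S))$.

Let $S$ be non-trivial. If $d(S)\neq0$, then $w(S)\geq f(d(S))$ by \eqref{E:pointwise}. If $d(S)=0$, then $w(S)\geq\mu=f(0)$ by (P1). Now let $S$ be a $T$-set. By \eqref{E:glue}, $w(S)$ can be computed in a component containing the corresponding edge. If that edge is a branch, then $w(S)=f_0(d(S))=f(d(S))$. If it is a zero edge, then $w(S)=\mu$ by Lemma \ref{L:four} or \ref{L:cluster}. This completes the proof. \qed

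\section{Applications and examples}

The function $A_m$ is balanced, with form $m\sum x_i^2-(\sum x_i)^2$ \cite[\S5.3]{Fed14}. By \eqref{E:standard}, $N(a,b)=2m\min(\|a\|,\|b\|)$. Hence $\mu(A_m)=m$ for $m\geq3$, and the minimum is attained at $a=b=1$. Let $E_m$ agree with $A_m$ away from $0$, with $E_m(0)=m$.

\begin{corollary}\label{C:E}
For $m\geq3$, every divisor $\DD(\ZZ_m,E_m;\vec d)$ is boundary semiample.
\end{corollary}

These are the divisors shown to be nef in \cite{Fed13} and \cite[\S7]{Fed14}. For $m\mid n$, put $D_{m,n}=\DD(\ZZ_m,E_m;(1,\dots,1))$. The ray spanned by $D_{3,n}$ is extremal in the symmetric nef cone \cite{Fed11}. The next result extends this to all $m$, and includes the case $d_i=1$ of a conjecture in \cite[\S7]{Fed14}.

\begin{prop}\label{P:extremal}
Let $m\geq4$, $m\mid n$ and $n\geq2m$. Then $D_{m,n}$ spans an extremal ray of the symmetric nef cone. It therefore defines an extremal contraction of $\M_{0,n}/\Sm_n$ in every characteristic.
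\end{prop}

\begin{proof}
By \eqref{E:necessary} and \eqref{E:standard}, $D_{m,n}$ vanishes on two kinds of F-curves. The first are those whose parts have non-zero residues adding up to $m$. The second are those with residues $(1,1,-1,-1)$. Also $D_{m,n}\neq0$, since it has degree $m$ on the F-curve $(1,1,m,n-m-2)$. It suffices to show that the symmetric divisors $\DD(\ZZ_n,g;(1,\dots,1))$ vanishing on the two kinds of curves form a line.

Put $u(s)=g(s+1)-g(s)-g(1)$ for $1\leq s\leq n-2$. Adding a multiple of $A_n$ to $g$, we may assume $u(1)=0$. The degree on the F-curve $(1,b,c,n-1-b-c)$ is $u(b+c)-u(b)-u(c)$.

Taking $b=1$ gives $u(c+1)=u(c)$ for $c\equiv1,\dots,m-3$ and for $c\equiv-1\pmod m$. Taking $b=m+1$ and $c\equiv1$ then gives $u(jm+i)=j\,u(m+1)$ for $1\leq i\leq m-2$. Taking $b=c=m-1$ gives $u(m-1)=\frac12u(m+1)$. Taking $b\equiv1$ and $c=m-1$ determines $u$ on the multiples of $m$, and hence on the class of $-1$. So $u(m+1)$ determines $u$. Finally, $u$ and the relation $g(n-1)=g(1)$ determine $g$ on $\{1,\dots,n-1\}$.
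\end{proof}

\begin{example}\label{E:B}
Let $m\geq12$ be divisible by $6$, and let $B_m$ be obtained from $A_m$ by adding $2m$ to the values at $\pm1$. Its form is
\[
m\sum_i(x_i-x_{i+1}+x_{i+2})^2-\Bigl(\sum_ix_i\Bigr)^2,
\]
which is balanced by \cite[\S5.1]{Fed14}. We check that $\mu(B_m)\geq m$. Compared with $A_m$, the number $N(a,b)$ gains $4m$ for each of $a,b$ equal to $\pm1$, and loses $2m$ for each of $a+b,a-b$ equal to $\pm1$. So $N(a,b)\geq2m$, except possibly when $a,b\neq\pm1$ and both losses occur. In that case $\{\|a\|,\|b\|\}=\{\frac m2,\frac m2-1\}$ and $N(a,b)=m(m-6)\geq2m$. Also $N(\frac m2,\frac m2)=m^2\geq3m$.

By Theorem \ref{T:main}, we may raise $B_m(0)$ to $m$ and still obtain semiample divisors. Here ($\dagger$) fails, because the form vanishes on the periodic vector $(1,1,0,-1,-1,0,\dots)$.
\end{example}

\section{The range of stratal effectivity}

\subsection{Sum-free partitions}
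Let $D=\DD(\ZZ_n,f;(1,\dots,1))$ be F-nef, with $f(0)=0$. For a partition $\vec d=(d_1,\dots,d_k)$ of $n$, put $D_{\vec d}=\DD(\ZZ_n,f;\vec d)$. The case $|P|=2$ of the next lemma is the ascent lemma of \cite{Fed20} and \cite[\S5]{FM}, and our proof follows theirs.

\begin{lemma}\label{L:ascent}
Let $k\geq5$, and let $P=P_+\sqcup P_-\subset[k]$ satisfy $|P|\in\{2,3\}$ and $d(P_+)=d(P_-)$. Let $\vec d^{\,\pm}$ be the partition obtained by doubling the parts in $P_\pm$ and deleting the parts in $P_\mp$. If both $D_{\vec d^{\,\pm}}$ are effective combinations of boundary divisors, then so is $D_{\vec d}$.
\end{lemma}

\begin{proof}
Take weightings $w^\pm$ for $\vec d^{\,\pm}$ as in Lemma \ref{L:weighting}(1). Extend them by zero to the deleted points, which we give weight $0$. Then $w^\pm(S)\geq f(d^\pm(S))$ for all $S\subset[k]$, with equality for singletons.

Choose a weighting $v$ supported on pairs in $P$ with $v(\{i\})=f(d_i)-\frac12f(2d_i)$ for $i\in P$. This is possible for any three prescribed flows, and for two equal ones. Put $w=\frac12(w^++w^-)+v$. Then $w(\{i\})=f(d_i)$ for all $i\in[k]$.

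If $S\cap P$ is trivial in $P$, then $d^\pm(S)=d(S)$ and $v(S)=0$, so $w(S)\geq f(d(S))$. Otherwise, passing to the complement, we may assume $S\cap P=\{i\}$. With $s=d(S)-d_i$, we get
\begin{align*}
w(S)-f(d(S))&\geq\tfrac12f(s)+\tfrac12f(s+2d_i)+f(d_i)-\tfrac12f(2d_i)-f(s+d_i)\\
&=\tfrac12F_f(d_i,d_i,s,n-s-2d_i).
\end{align*}
The last two entries are non-negative integers. If both are positive, this is half the degree of $D$ on an F-curve. Otherwise it is zero.
\end{proof}

Call a set of positive integers \emph{sum-free} if no element is the sum of two distinct elements.

\begin{lemma}\label{L:sumfree}
Let $A=\{a_1<\dots<a_9\}$ be sum-free, with sum $\Sigma$. Then all the $a_i$ are odd, or $\Sigma\geq93$.
\end{lemma}

\begin{proof}
If $x\in A$, then no two elements of $A$ larger than $x$ differ by $x$. Hence
\begin{equation}\label{E:R1}
a_{i+a_1}\geq a_i+2a_1\qquad(i\geq2).
\end{equation}
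Suppose that $a_1+a_2=2h+1$. On an interval of $2h+1$ integers above $a_2$, the cyclic shift by $a_1$ changes each integer by $a_1$ or $-a_2$. So the interval contains at most $h$ elements of $A$, and
\begin{equation}\label{E:R2}
a_{i+h}\geq a_i+2h+1\qquad(i\geq3).
\end{equation}

\emph{Case $a_1\geq5$.} If $a_1\geq7$, then $\Sigma\geq99$. For $a_1=6$ and $a_1=5$, \eqref{E:R1} gives $\Sigma\geq102$ and $\Sigma\geq96$.

\emph{Case $a_1=4$.} By \eqref{E:R1}, $\Sigma\geq36+2(a_2+a_3+a_4+a_5)$. This is at least $94$ unless $A$ begins with $4,5,6,7,8$. In that case $a_6\geq16$ and $\Sigma\geq100$.

\emph{Case $a_1=3$.} By \eqref{E:R1}, $\Sigma\geq45+3a_2+3a_3+2a_4$. For $a_2\geq5$, this is at least $94$ unless $A$ begins with $3,5,6,7$. In that case $a_5\geq14$ and $\Sigma\geq101$. For $a_2=4$, \eqref{E:R2} gives $\Sigma\geq42+3a_3+2(a_4+a_5)$. Here $a_4+a_5\geq18$ if $a_3=5$, and $a_4+a_5\geq17$ if $a_3\geq6$. So $\Sigma\geq93$.

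\emph{Case $a_1=2$.} By \eqref{E:R1}, $\Sigma\geq50+4(a_2+a_3)$, so we may assume $a_2+a_3\leq10$. If $a_2=3$ and $a_3\geq6$, then \eqref{E:R2} gives $\Sigma\geq50+4a_3+3a_4\geq95$. Otherwise $A$ begins with $2,3,4$ or with $2,4,5$. In both cases $a_4\geq8$, and the forbidden differences give $a_{i+2}\geq a_i+6$ for $i\geq4$. So $\Sigma\geq96$.

\emph{Case $a_1=1$.} By \eqref{E:R1}, $\Sigma\geq57+8a_2$, so we may assume $a_2\leq4$. If $a_2=2$, then $a_3\geq4$, and \eqref{E:R2} gives $\Sigma\geq94$. If $a_2=4$, then $a_3\geq6$ and $a_4\geq8$, and \eqref{E:R2} gives $\Sigma\geq98$.

Finally let $a_2=3$. The numbers $e_i=a_i-(2i-1)$ are non-negative and non-decreasing, and $\Sigma=81+\sum e_i$. Let $a_j$ be the first even element, if there is one. Pairing each odd $x<a_j$ with $a_j-x$ shows that $j-1\leq\frac12(\frac12a_j+1)$, so $e_j\geq2j-5$. If $j\geq4$, then $\sum e_i\geq(2j-5)(10-j)\geq13$. If $j=3$ and $a_3\geq8$, then $\sum e_i\geq21$. If $a_3=6$, the differences $1,3,6$ are forbidden, so $a_7\geq a_4+8$. Then $e_3\geq1$ and $e_7\geq3$, so $\sum e_i\geq13$.
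\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}(1)]
We show by induction on the number $k$ of parts that $D_{\vec d}$ is an effective combination of boundary divisors. For $k\leq8$, every F-nef divisor on $\M_{0,k}$ has this property. This is proved in \cite{FG} for $k\leq6$, in \cite{Lar} for $k=7$, and by computer in \cite{FM} for $k=8$.

Let $k\geq9$. By Lemma \ref{L:ascent} and induction, we may assume that the parts are distinct and form a sum-free set. Since $n\leq92$, Lemma \ref{L:sumfree} shows that the nine smallest parts are odd. If $k=9$, then $n$ is odd. If $k\geq10$, then $n\geq81+18$. Both are impossible.
\end{proof}

The same proof applies to all $n\leq80$, which recovers the range of \cite{Fed26}. We know that paper only through the account in \cite{Ale0}, and its method may overlap with Lemma \ref{L:ascent}. The first partition that our argument cannot treat is $81=1+3+\dots+17$.

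\subsection{Binary digits}
As in \cite[\S4]{FM}, we extend a given divisor to a symmetric one, and then add a large multiple of a nef divisor whose pullback is zero. The new point is the choice of that nef divisor.

\begin{proof}[Proof of Theorem \ref{T:range}(2)]
Put $n=2^k-1$ and $d_i=2^{i-1}$ for $i\in[k]$. The map $S\mapsto d(S)$ is a bijection from the non-trivial subsets of $[k]$ to $\ZZ_n\setminus\{0\}$, and it takes complements to negatives. So any F-nef divisor $L$ on $\M_{0,k}$ equals $\DD(\ZZ_n,\varphi;\vec d)$ for some symmetric $\varphi$ with $\varphi(0)=0$. Define an F-nef function on $\ZZ_n$ by
\[
\Theta(s)=\sum_{i=0}^{k-1}A_n(2^is).
\]

Let $s_1,\dots,s_4\in\{1,\dots,n-1\}$ have sum divisible by $n$. We claim that $F_\Theta(s_1,\dots,s_4)=0$ if and only if the sets of binary digits of the $s_l$, or those of the $n-s_l$, form a partition of $[k]$.

Let $\nu_in$ be the sum of the residues of $2^is_1,\dots,2^is_4$. These residues are non-zero, so $\nu_i\in\{1,2,3\}$. By \eqref{E:standard}, $F_\Theta=0$ if and only if no $\nu_i$ equals $2$. Multiplication by $2$ rotates the $k$ binary digits. Hence $\nu_{i+1}=2\nu_i-t_i$, where $t_i$ counts the residues whose leading digit is $1$. In particular, $\nu_i=1$ implies $\nu_{i+1}\leq2$.

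Suppose that $F_\Theta=0$. Replacing the $s_l$ by $n-s_l$ if necessary, we have $\nu_0=1$. Then all $\nu_i$ equal $1$, so all $t_i$ equal $1$. This says that each digit occurs in exactly one $s_l$. Conversely, if the digits form a partition, then all $\nu_i$ equal $1$. The claim is proved.

Thus, whenever $F_\Theta$ vanishes on a quadruple with non-zero entries, $F_\varphi$ is the degree of $L$ on an F-curve, and so is non-negative. Both $F_\Theta$ and $F_\varphi$ vanish on quadruples with a zero entry. Therefore $f=\varphi+c\,\Theta$ is F-nef for $c\gg0$. The claim also shows that $\DD(\ZZ_n,\Theta;\vec d)$ vanishes on all F-curves, so it is zero. Hence $L=\DD(\ZZ_n,f;\vec d)$ is the pullback of the symmetric F-nef divisor $\DD(\ZZ_n,f;(1,\dots,1))$.

For the last assertion, take $k=12$ and let $L$ be Pixton's nef divisor, which is not an effective combination of boundary divisors \cite{Pix}.
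\end{proof}

The value $2^k-1$ is optimal up to $O(k^2)$. Indeed, the F-nef cone spans $\Pic(\M_{0,k})\otimes\QQ$, which has dimension $2^{k-1}-\binom k2-1$, while the symmetric divisors on $\M_{0,n}$ span a space of dimension $\lfloor n/2\rfloor-1$. So any $n$ with the property in Theorem \ref{T:range}(2) is at least $2^k-k(k-1)$. Applied to the counterexample on $\M_{0,17}$ in \cite[Theorem 1.1]{Alep}, the theorem also gives a symmetric F-nef divisor on $\M_{0,131071}$ that is not nef in characteristic $7$.

\begin{thebibliography}{GKM02}

\bibitem[Ale26a]{Ale0}
V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[Ale26b]{Alep}
V.~Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, arXiv:2612.44928.

\bibitem[FG03]{FG}
G.~Farkas and A.~Gibney, \emph{The Mori cones of moduli spaces of pointed curves of small genus}, Trans. Amer. Math. Soc. 355 (2003), 1183--1199.

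\bibitem[Fed11]{Fed11}
M.~Fedorchuk, \emph{Cyclic covering morphisms on $\M_{0,n}$}, arXiv:1105.0655.

\bibitem[Fed13]{Fed13}
M.~Fedorchuk, \emph{New nef divisors on $\M_{0,n}$}, arXiv:1308.5993.

\bibitem[Fed14]{Fed14}
M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\M_{0,n}$}, arXiv:1407.7839.

\bibitem[Fed20]{Fed20}
M.~Fedorchuk, \emph{Symmetric F-conjecture for $g\leq35$}, arXiv:2007.13457.

\bibitem[Fed26]{Fed26}
M.~Fedorchuk, work of 2026 on the symmetric F-conjecture for $n\leq80$, as reported in \cite[\S1.1]{Ale0}.

\bibitem[FM25]{FM}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[Gib09]{Gib}
A.~Gibney, \emph{Numerical criteria for divisors on $\M_g$ to be ample}, Compos. Math. 145 (2009), 1227--1248.

\bibitem[GKM02]{GKM}
A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. 15 (2002), 273--294.

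\bibitem[Lar12]{Lar}
P.~Larsen, \emph{Fulton's conjecture for $\M_{0,7}$}, J. Lond. Math. Soc. (2) 85 (2012), 1--21.

\bibitem[MS16]{MS}
H.-B.~Moon and D.~Swinarski, \emph{On the $S_n$-invariant F-conjecture}, arXiv:1606.02232.

\bibitem[Pix13]{Pix}
A.~Pixton, \emph{A nonboundary nef divisor on $\M_{0,12}$}, Geom. Topol. 17 (2013), 1317--1324.

\end{thebibliography}

\end{document}
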